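\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=2.8cm,bottom=3cm,left=2.7cm,right=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\frm}{\mathrm{f}}
\newcommand{\trm}{\mathrm{t}}
\newcommand{\iu}{\mathrm{i}\mkern1mu}
\newcommand{\Ch}{\widehat{C}^{\alpha}}
\newcommand{\wh}{\widehat{\omega}}
\renewcommand{\epsilon}{\varepsilon}

\title{Spectral convergence in large finite resonator arrays:\\
a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

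\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ammari, Davies and Hiltunen: in the capacitance matrix model, the density of states of a finite chain, screen or crystal of resonators tends to that of the infinite lattice as the array grows. The maximum principle, with one explicit barrier, shows that every truncated Bloch mode is an approximate eigenvector of the finite capacitance matrix. Averaging over the Brillouin zone then gives the theorem. The proof needs no Toeplitz theory, no infinite matrix, and no information on the convergence or decay of the capacitance coefficients. The same estimate gives the pointwise convergence of frequencies and modes, uniformly in the quasi-periodicity.
\end{abstract}

\vspace{0.3cm}
\noindent\textbf{Mathematics Subject Classification (MSC2010):} 35J05, 35B50, 35P20.

\section{Introduction}

Band diagrams are computed for infinite periodic media, but they are used to describe finite samples. To justify this, one would like to know that the resonant frequencies of a large sample fill the bands with the density that Floquet--Bloch theory predicts. For high-contrast resonators, the squares of the subwavelength frequencies are given at leading order by the eigenvalues of a capacitance matrix \cite{functional}. Each entry of this matrix depends on the whole array, so the matrix of a finite array is not a section of the matrix of the infinite one.

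Ammari, Davies and Hiltunen \cite{ADH} showed that the density of states nevertheless converges, for lattices of dimension one, two or three in $\R^3$. Their argument starts from two results of \cite{defect}, namely the entrywise convergence and the uniform boundedness of the finite capacitance matrices. It then compares the finite matrix with a block Toeplitz matrix, by a block inversion of the single layer potential on an enlarged array. It concludes with the theory of asymptotically equivalent matrices \cite{gray} and the multilevel block Szeg\H{o} theorem \cite{tilli,TZ}.

Later work has refined this picture in particular geometries. For chains with one resonator per cell, Ammari, Barandun, Qiu and Uhlmann \cite{chain} obtain a simpler proof of convergence of the spectrum from strong operator convergence. This rests on a sharp off-diagonal decay estimate, derived from the singularity of the Floquet symbol. For fully periodic crystals with one resonator per cell, Ammari, Fu, Jing, Qiu and Uhlmann \cite{crystal} extend the asymptotic equivalence method to random material parameters and obtain a trace comparison of surface order. Ammari and Thalhammer \cite{brownian} use Brownian motion to find the decay of the capacitance coefficients for chains, screens and crystals of spheres.

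In this work, we compare the finite capacitance matrix $C_\frm$ directly with the quasi-periodic capacitance matrix $\Ch$. Let $E_\alpha$ be the isometry that extends a vector quasi-periodically from one cell to an array of radius $r$. We will prove that
\begin{equation}\label{eq:intro}
	\|C_\frm E_\alpha-E_\alpha\Ch\|_2\le \frac{K}{\log r},
\end{equation}
uniformly in $\alpha$. The reason is electrostatic screening. If the finite and the infinite array are held at the same Bloch voltages, then the difference of their potentials is bounded and vanishes on every resonator of the finite array. A single long row of grounded resonators forces such a function to be small near the middle of the row. Every lattice contains a row, so chains, screens and crystals are treated together. The convergence of the density of states follows from \eqref{eq:intro} and Parseval's identity.

Several ingredients have precedents. The closest is the proof of entrywise convergence in \cite{defect}, which also imposes the same Bloch data on both arrays, but compares the two problems by truncating the lattice sum and using a Neumann series. The adjoint of $E_\alpha$ is, up to normalisation and the sign of $\alpha$, the truncated Floquet transform of \cite{defect,ADH,TFBT}. The logarithmic potential of a line of charges is a classical barrier, and the survival estimates in \cite{brownian} are a probabilistic form of the same screening. Computing a trace by averaging over an overcomplete family is the coherent state method \cite{berezin}; see \cite{CM} for its use in Szeg\H{o}-type theorems. Our contribution is the estimate \eqref{eq:intro}, its elementary proof, and the observation that it replaces all the intermediate results used in \cite{ADH}.

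Section~\ref{sec:model} recalls the model. Section~\ref{sec:dos} contains the complete proof of the convergence of the density of states. In Section~\ref{sec:pointwise}, we show that the other convergence results of \cite{ADH} also follow from \eqref{eq:intro}. Results of \cite{ADH} are numbered as in its arXiv version.

\section{Capacitance matrix model}\label{sec:model}

Let $\Lambda\subset\R^3$ be the lattice generated by linearly independent vectors $l_1,\dots,l_d$, where $d\in\{1,2,3\}$. Let $\Lambda^*\subset\operatorname{span}\Lambda$ be its dual lattice and $Y^*=(\operatorname{span}\Lambda)/\Lambda^*$ the Brillouin zone. One cell contains $N$ resonators $D_1,\dots,D_N$, which are bounded domains of class $C^{1,s}$ with $s>0$. As usual in this model, the resonators $D_i^m=D_i+m$, $m\in\Lambda$, have pairwise disjoint closures. We write
$$
D=\bigcup_{i=1}^N D_i,\qquad I_r=\{m\in\Lambda : |m|<r\},\qquad
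\D=\bigcup_{m\in\Lambda}(D+m),\qquad \D_\frm=\bigcup_{m\in I_r}(D+m),
$$
and let $M=N|I_r|$ be the number of resonators in the finite array.

The free and quasi-periodic Green's functions are
$$
G(x)=-\frac{1}{4\pi|x|},\qquad
G^\alpha(x)=\sum_{m\in\Lambda}G(x-m)e^{\iu\alpha\cdot m},\quad \alpha\in Y^*\setminus\{0\}.
$$
They define the single layer potentials
$$
\Sc_{\D_\frm}[\varphi](x)=\int_{\p\D_\frm}G(x-y)\varphi(y)\dx\sigma(y),\qquad
\Sc_D^\alpha[\psi](x)=\int_{\p D}G^\alpha(x-y)\psi(y)\dx\sigma(y),\qquad x\in\R^3.
$$
Taking traces on $\p\D_\frm$ and $\p D$, respectively, gives invertible operators from $L^2$ to $H^1$ \cite{layer,functional}. The finite and quasi-periodic capacitance matrices, of sizes $M\times M$ and $N\times N$, are
\begin{equation}\label{eq:C}
	C^{mn}_{\frm,ij}=-\int_{\p D_i^m}\Sc_{\D_\frm}^{-1}[\chi_{\p D_j^n}]\dx\sigma,
	\qquad
	\Ch_{ij}=-\int_{\p D_i}(\Sc_D^\alpha)^{-1}[\chi_{\p D_j}]\dx\sigma,
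\end{equation}
where $m,n\in I_r$ and $1\le i,j\le N$. Both are Hermitian and positive definite \cite{functional}. We list their eigenvalues in increasing order as $\omega_1^2,\dots,\omega_M^2$ and $\wh_1(\alpha)^2,\dots,\wh_N(\alpha)^2$, with $\omega_j,\wh_k(\alpha)>0$.

Beyond these definitions, we use only the following standard properties of $U=\Sc_{\D_\frm}[\varphi]$ and $V=\Sc_D^\alpha[\psi]$, for fixed $r$ and fixed $\alpha\neq0$ \cite{layer,functional}.
\begin{itemize}
	\item[(P1)] We have $V(x+m)=e^{\iu\alpha\cdot m}V(x)$ for $m\in\Lambda$. As distributions on $\R^3$, $\Delta U$ is the measure $\varphi\dx\sigma$ on $\p\D_\frm$, and $\Delta V$ is the measure on $\p\D$ that equals $e^{\iu\alpha\cdot m}\psi(\cdot-m)\dx\sigma$ on $\p D+m$.
	\item[(P2)] We have $U(x)\to0$ as $|x|\to\infty$. If $d<3$, then $V(x)\to0$ as $\operatorname{dist}(x,\operatorname{span}\Lambda)\to\infty$. (By Poisson summation, $G^\alpha$ is a sum of modes with transverse decay rates $|\alpha+\beta|>0$, $\beta\in\Lambda^*$.)
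	\item[(P3)] Either potential is continuous on $\R^3$ if its trace is constant on the boundary of each resonator in its array. (This is boundary regularity for the Dirichlet problem \cite[Section 8.10]{GT}.)
\end{itemize}

Translating $D$ leaves \eqref{eq:C} unchanged, and dilating the whole geometry multiplies both matrices by the same factor. We may therefore assume that
$$0\in D_1\qquad\text{and}\qquad |l_1|=1.$$
We write $B_t$ for the open ball of radius $t$ about the origin and $\|\cdot\|_2$ for the Euclidean norm and its operator norm. We fix functions $\eta_i\in C_c^\infty(\R^3)$ that equal $1$ on $D_i$ and $0$ on every other resonator of $\D$, and a radius $\rho\ge2$ such that they are all supported in $B_\rho$. The letter $K$ denotes a constant that depends only on $D$ and $\Lambda$ and may change from line to line.

\section{Convergence of the eigenvalue distribution}\label{sec:dos}

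\subsection{Density of states}

The densities of states of the finite and infinite arrays are the probability measures $\mu_\frm$ and $\mu$ given by
\begin{equation}\label{eq:dos}
	\int F\dx\mu_\frm=\frac1M\sum_{j=1}^MF(\omega_j),\qquad
	\int F\dx\mu=\frac1{|Y^*|}\int_{Y^*}\frac1N\sum_{k=1}^NF\bigl(\wh_k(\alpha)\bigr)\dx\alpha.
\end{equation}

\begin{rmk}
	These are the distributions $D_\frm(\omega)$ and $D(\omega)$ of \cite{ADH}, with two conventions made explicit. The minus signs in \eqref{eq:C} are not printed there, but are needed for the eigenvalues to be positive. Also, the normalising factor $|Y^*|$ appears there as $(2\pi)^d$, which is its value for a lattice of unit covolume.
\end{rmk}

Define the isometry $E_\alpha:\Cb^N\to\Cb^M$ by
$$
(E_\alpha u)^m=|I_r|^{-1/2}e^{\iu\alpha\cdot m}u,\qquad m\in I_r,
$$
where $v^m\in\Cb^N$ denotes the part of a vector $v\in\Cb^M$ in cell $m$. Its adjoint is given by $E_\alpha^*v=|I_r|^{-1/2}\sum_{m\in I_r} e^{-\iu\alpha\cdot m}v^m$, so Parseval's identity reads
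\begin{equation}\label{eq:parseval}
	\frac1{|Y^*|}\int_{Y^*}\|E_\alpha^*v\|_2^2\dx\alpha=\frac{\|v\|_2^2}{|I_r|}.
\end{equation}

\subsection{Truncated Bloch modes}

We first show that grounded resonators screen a bounded potential.

\begin{lem}\label{lem:screen}
	Let $R\ge\rho$ be an integer. Suppose that $w$ is continuous on $\overline{B_{2R}}$, vanishes on $\overline{B_{2R}}\cap\overline\D$, is harmonic in $\Omega=B_{2R}\setminus\overline\D$, and satisfies $|w|\le1$. Then $|w|\le K/\log R$ in $B_\rho$.
\end{lem}

\begin{proof}
	Place a point charge in each resonator of one row, and set
	$$h(x)=\sum_{n=-R}^R\frac1{|x-nl_1|}.$$
	If $B_a\subset D_1$, then the poles are at distance at least $a$ from $\overline\Omega$, so $h$ is harmonic near $\overline\Omega$. For each integer $j\ge0$, at most two integers $n$ satisfy $j\le|x\cdot l_1-n|<j+1$, and for these $|x-nl_1|\ge j$. This gives the first of the following bounds, and the triangle inequality gives the other two:
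	\begin{align*}
		h&\le\frac2a+2\sum_{j=1}^{R-1}\frac1j+\frac{2R+1}{R}\le2\log R+K_0&&\text{on }\overline\Omega,\\
		h&\le\frac{2R+1}{R}\le K_0&&\text{on }\p B_{2R},\\
		h&\ge2\sum_{n=1}^R\frac1{n+\rho}\ge2\log R-K_0&&\text{on }\Omega\cap B_\rho,
	\end{align*}
	where $K_0$ depends only on $a$ and $\rho$. Hence the harmonic function
	$$b=\frac{2\log R+K_0-h}{2\log R}$$
	is non-negative on $\overline\Omega$, at least $1$ on $\p B_{2R}$, and at most $K_0/\log R$ on $\Omega\cap B_\rho$. In particular, $|w|\le b$ on $\p\Omega$. Since $|w|$ is subharmonic in $\Omega$, the maximum principle gives $|w|\le b$ in $\Omega$. On the rest of $B_\rho$ we have $w=0$.
\end{proof}

The next lemma is the estimate \eqref{eq:intro}.

\begin{lem}\label{lem:main}
	For all sufficiently large $r$,
	$$\epsilon_r:=\sup_{\alpha\in Y^*\setminus\{0\}}\|C_\frm E_\alpha-E_\alpha\Ch\|_2\le\frac{K}{\log r}.$$
\end{lem}

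\begin{proof}
	Fix $\alpha\ne0$ and a unit vector $u\in\Cb^N$, and set $q=|I_r|^{1/2}(C_\frm E_\alpha-E_\alpha\Ch)u$. Let $U=\Sc_{\D_\frm}[\varphi]$ and $V=\Sc_D^\alpha[\psi]$ be the potentials that equal $e^{\iu\alpha\cdot m}u_i$ on $\p D_i^m$, for $m\in I_r$ and for $m\in\Lambda$, respectively. By (P2), (P3) and the periodicity of $|V|$, the functions $|U|$ and $|V|$ attain their maxima. By the maximum principle they do so on $\p\D_\frm$ and $\p\D$, respectively, so $|U|,|V|\le1$. Thus $w=(V-U)/2$ is continuous, satisfies $|w|\le1$, and is harmonic off $\p\D$. It vanishes on $\p\D_\frm$, and hence on $\overline{\D_\frm}$.

	For $m\in I_r$, the definitions \eqref{eq:C} and property (P1) give
	\begin{equation}\label{eq:charge}
		q_i^m=-\int_{\p D_i^m}\varphi\dx\sigma+e^{\iu\alpha\cdot m}\int_{\p D_i}\psi\dx\sigma
		=2\int_{B_\rho}w(x+m)\,\Delta\eta_i(x)\dx x.
	\end{equation}
	In particular, $|q_i^m|\le K$ in every cell. Now take $R=\lceil\sqrt r\,\rceil$. If $|m|<r-2R-\rho$, then $\overline{B_{2R}}+m$ is disjoint from $\overline D+n$ for every $n\in\Lambda\setminus I_r$. Lemma~\ref{lem:screen} then applies to $w(\cdot+m)$, and \eqref{eq:charge} gives $|q_i^m|\le K/\log r$. The remaining points $m$ lie in a shell of width $O(\sqrt r)$, so they form a fraction $O(r^{-1/2})$ of $I_r$. Therefore
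	\[
	\|(C_\frm E_\alpha-E_\alpha\Ch)u\|_2^2=\frac1{|I_r|}\sum_{m\in I_r}\sum_{i=1}^N|q_i^m|^2
	\le\frac{K}{(\log r)^2}+\frac{K}{\sqrt r},
	\]
	which proves the lemma.
\end{proof}

\begin{rmk}\label{rmk:zero}
	Since $\|E_\alpha^*C_\frm E_\alpha-\Ch\|_2\le\epsilon_r$, the matrix $\Ch$ is a uniform limit of trigonometric polynomials on $Y^*\setminus\{0\}$. It therefore extends continuously to $Y^*$, and so do the functions $\wh_k$. We use this extension at $\alpha=0$, where $G^\alpha$ is not defined. By continuity, $\|C_\frm E_\alpha-E_\alpha\Ch\|_2\le\epsilon_r$ for every $\alpha\in Y^*$.
\end{rmk}

\subsection{Eigenvalue distribution of the finite array}

We can now prove the main theorem, which is \cite[Theorem 3.2]{ADH} with an explicit error bound.

\begin{thm}\label{thm:dos}
	As $r\to\infty$, the density of states $\mu_\frm$ converges to $\mu$ in the sense of distributions. More precisely, if $F$ is Lipschitz with constant $L$ (in particular, if $F$ is smooth and compactly supported), then for all sufficiently large $r$,
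	$$\left|\int F\dx\mu_\frm-\int F\dx\mu\right|\le L\sqrt{\epsilon_r}\le\frac{KL}{\sqrt{\log r}}.$$
\end{thm}

\begin{proof}
	Let $v_1,\dots,v_M$ be orthonormal eigenvectors of $C_\frm$, with eigenvalues $\omega_j^2$. Fix $\alpha$, let $z_1,\dots,z_N$ be orthonormal eigenvectors of $\Ch$, with eigenvalues $\wh_k^2=\wh_k(\alpha)^2$, and set $p_{jk}=\frac1N|v_j^*E_\alpha z_k|^2$. Expanding in these two bases gives
	$$
	\sum_jp_{jk}=\frac1N,\qquad\sum_kp_{jk}=\frac1N\|E_\alpha^*v_j\|_2^2,
	$$
	and
	$$
	\sum_{j,k}p_{jk}\bigl(\omega_j^2-\wh_k^2\bigr)^2=\frac1N\sum_k\|(C_\frm E_\alpha-E_\alpha\Ch)z_k\|_2^2\le\epsilon_r^2.
	$$
	The weights $p_{jk}$ sum to $1$, and $(s-t)^4\le(s^2-t^2)^2$ for $s,t\ge0$. By H\"older's inequality,
	\begin{align*}
		\biggl|\frac1N\sum_j\|E_\alpha^*v_j\|_2^2\,F(\omega_j)-\frac1N\sum_kF(\wh_k)\biggr|
		&=\biggl|\sum_{j,k}p_{jk}\bigl(F(\omega_j)-F(\wh_k)\bigr)\biggr|\\
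		&\le L\biggl(\sum_{j,k}p_{jk}(\omega_j-\wh_k)^4\biggr)^{1/4}\le L\sqrt{\epsilon_r}.
	\end{align*}
	By \eqref{eq:parseval}, the average over $\alpha\in Y^*$ of the difference on the left is $\int F\dx\mu_\frm-\int F\dx\mu$. Lemma~\ref{lem:main} completes the proof.
\end{proof}

\section{Pointwise convergence and asymptotic equivalence}\label{sec:pointwise}

Lemma~\ref{lem:main} holds at each quasi-periodicity, so it also gives \cite[Theorem 4.1]{ADH}. Moreover, the required size of the array does not depend on the mode.

\begin{thm}\label{thm:pointwise}
	For every $\epsilon>0$ there is $r_0$ such that the following holds for all $r\ge r_0$ and all $\alpha\in Y^*$. If $\Ch u=\omega^2u$ and $\|u\|_2=1$, then the set $J=\{j:|\omega_j^2-\omega^2|<\epsilon\}$ is non-empty, and
	$$\Bigl\|E_\alpha u-\sum_{j\in J}c_jv_j\Bigr\|_2<\epsilon,$$
	where $v_j$ are the orthonormal eigenvectors of $C_\frm$ and $c_j=v_j^*E_\alpha u$.
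\end{thm}

\begin{proof}
	We have
	$$\epsilon^2\sum_{j\notin J}|c_j|^2\le\sum_j(\omega_j^2-\omega^2)^2|c_j|^2=\|(C_\frm E_\alpha-E_\alpha\Ch)u\|_2^2\le\epsilon_r^2.$$
	Since $\sum_j|c_j|^2=1$, both claims hold as soon as $\epsilon_r/\epsilon<\min(\epsilon,1)$.
\end{proof}

Although we have not needed it, the comparison with a Toeplitz matrix in \cite[Lemma 3.1]{ADH} follows as well. Let $C_\trm$ be the truncation to $I_r$ of the capacitance matrix of the infinite array. With the phase convention in (P1), its blocks are
$$C_\trm^{mn}=\frac1{|Y^*|}\int_{Y^*}e^{\iu\alpha\cdot(m-n)}\,\Ch\dx\alpha,\qquad m,n\in I_r.$$
We write $\|\cdot\|_{\mathrm F}$ for the Frobenius norm.

\begin{thm}\label{thm:equiv}
	The norms $\|C_\frm\|_2$ and $\|C_\trm\|_2$ are bounded independently of $r$, and
	$$M^{-1/2}\|C_\frm-C_\trm\|_{\mathrm F}\le\epsilon_r.$$
\end{thm}

\begin{proof}
	Block $m$ of the $M\times N$ matrix $|I_r|^{1/2}(C_\frm E_\alpha-E_\alpha\Ch)$ is
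	$$\sum_{n\in I_r}C_\frm^{mn}e^{\iu\alpha\cdot n}-e^{\iu\alpha\cdot m}\Ch.$$
	Its Fourier coefficient of index $n\in I_r$ is $C_\frm^{mn}-C_\trm^{mn}$. Bessel's inequality gives
	$$\|C_\frm-C_\trm\|_{\mathrm F}^2\le\frac{|I_r|}{|Y^*|}\int_{Y^*}\|C_\frm E_\alpha-E_\alpha\Ch\|_{\mathrm F}^2\dx\alpha\le M\epsilon_r^2.$$
	Next, $v^*C_\trm v$ is the average over $Y^*$ of $|I_r|\,(E_\alpha^*v)^*\Ch(E_\alpha^*v)$. By \eqref{eq:parseval} and Remark~\ref{rmk:zero}, it follows that $\|C_\trm\|_2\le\max_\alpha\|\Ch\|_2<\infty$. Finally, let $v$ be an eigenvector of $C_\frm$ with $\max_{i,m}|v_i^m|=1$, and let $U$ be the single layer potential on $\p\D_\frm$ that equals $v_i^m$ on $\p D_i^m$. As in the proof of Lemma~\ref{lem:main}, we have $|U|\le1$ and $(C_\frm v)_i^m=-\int U(x+m)\Delta\eta_i(x)\dx x$. Hence every eigenvalue of $C_\frm$ is at most $\max_i\|\Delta\eta_i\|_{L^1}$.
\end{proof}

\section{Concluding remarks}

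We have derived the convergence results of \cite{ADH} from one estimate on truncated Bloch modes. The simplification comes from working with potentials rather than capacitance coefficients. The maximum principle bounds the potentials uniformly in $r$ and $\alpha$. As a result, no long-range sum of coefficients has to be estimated, and the singularity of $G^\alpha$ at $\alpha=0$ plays no role.

The logarithmic rate reflects the use of a single row of resonators in Lemma~\ref{lem:screen}. We do not claim that the rate in Theorem~\ref{thm:dos} is optimal, and for crystals a sharper comparison is given in \cite{crystal}. Any stronger screening estimate for a particular geometry can be inserted in \eqref{eq:charge}, and the proofs of the three theorems then apply with the improved bound on $\epsilon_r$.

\end{document}
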